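\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rankedagain}{Theorem \ref{thm:ranked}}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{onceagain}{Theorem \ref{thm:once}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sgn}{sgn}

\title{A Double-Counting Proof of the\\ Sauer--Shelah--Perles Lemma for Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show by a single double count, with no linear algebra, that in a finite lattice with nonvanishing M\"obius function every family $F$ shatters at least $|F|$ elements. The same count handles relatively complemented lattices whose M\"obius function vanishes on one interval.
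\end{abstract}

\section{Introduction}

A family $F$ of subsets of $\{1,\ldots,n\}$ shatters a set $S$ when each subset of $S$ has the form $A\cap S$ with $A\in F$. The size of a largest shattered set is the VC dimension of $F$. By the Sauer--Shelah--Perles lemma~\cite{VC71,Sauer72,Shelah72}, VC dimension $d$ forces $|F|\le\binom n0+\cdots+\binom nd$. Pajor~\cite{Pajor85} proved the sharper statement that the number of shattered sets is at least $|F|$. This note gives a simple proof of the lattice versions of both results.

\paragraph{Shattering in lattices.}
Replacing intersection by meet, and size by rank, defines shattering in any lattice and VC dimension in any ranked lattice. Cambie, Chornomaz, Dvir, Filmus and Moran~\cite{CCDFM20} prove the following two theorems, which they attribute to Babai and Frankl~\cite{BF92}. All lattices are finite, and the M\"obius function $\mu$ is \emph{nonvanishing} if $\mu(x,y)\ne0$ whenever $x\le y$.

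\begin{theorem}[Babai and Frankl]\label{thm:ranked}
In a ranked lattice of rank $r$ with nonvanishing M\"obius function, the maximum size of a family of VC dimension $d$, for $0\le d\le r$, equals the number of elements of rank at most $d$.
\end{theorem}

This is a quick consequence of the main theorem, which needs no rank function.

\begin{theorem}[Babai and Frankl]\label{thm:main}
In a lattice with nonvanishing M\"obius function, the number of elements shattered by a family $F$ is at least $|F|$.
\end{theorem}

\subsection{Beyond Nonvanishing M\"obius Functions}

Lattices for which the conclusion of Theorem~\ref{thm:main} holds are called \emph{SSP} in~\cite{CCDFM20}. It is shown there that SSP lattices are relatively complemented (RC), and the converse is conjectured. The converse is also proved there when $\mu$ vanishes only on the interval consisting of the whole lattice. Our method recovers this result and allows the exceptional interval to lie anywhere.

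\begin{theorem}\label{thm:once}
An RC lattice in which at most one pair $x\le y$ has $\mu(x,y)=0$ is SSP.
\end{theorem}

\paragraph{On the proof.}
The earlier proofs of Theorem~\ref{thm:main} known to us are dimension arguments. The one in~\cite{CCDFM20} sets up a basis of monomials, eliminates a non-shattered monomial by M\"obius inversion, and uses a potential function to show that elimination terminates. The shortest is the dual argument, in the style of Frankl and Pach~\cite{FP83}. It takes a linear dependency $(c_p)$ in an inclusion matrix, shows that some sum $\sum_{p\ge z}c_p$ is nonzero, chooses a minimal such $z$, and reaches a contradiction by M\"obius inversion below $z$.

We instead match the elements that are \emph{not} shattered with elements that are \emph{not} in $F$. Each non-shattered $z$ comes with some $t(z)\le z$ that is not the meet of $z$ with a member of $F$. It therefore suffices to find a permutation $\pi$ of the lattice with $\pi(z)\wedge z=t(z)$, and one signed count shows that there is one. No vector space, induction or extremal choice is involved. We use only the definition of $\mu$ and the cycles and sign of a permutation. The proof applies unchanged to meet-semilattices.

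The count itself has a history. Its value is a special case of Lindstr\"om's determinant formula~\cite{Lin69} (see also Wilf~\cite{Wilf68}). The cancellation we use is the Lindstr\"om--Gessel--Viennot swap, which Altinisik, Sagan and Tuglu~\cite{AST05} applied to that formula. We prove what we need directly. For $t$ identically $0$, the existence of $\pi$ goes back, in dual form, to Dowling and Wilson~\cite{DW75}; see also~\cite{Dow77}. An injection from non-shattered elements to non-members appears in~\cite{CCDFM20}, where it is built from complements when there is a single minimal non-shattered element. Our contribution is to let $t$ record a missing meet at every non-shattered element at once, so that the count yields the whole theorem. We know of no earlier proof along these lines.

\section{Preliminaries}

\paragraph{Posets.}
We write $0$ and $e$ for the least and greatest elements of a lattice, and $[x,y]$ for the interval $\{z: x\le z\le y\}$. The notation $x\lessdot y$ means that $[x,y]$ has exactly two elements. A lattice is \emph{ranked} if it has a rank function that is zero at $0$ and increases by one along each relation $x\lessdot y$. Its rank is the rank of $e$.

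A permutation $\sigma$ of a finite poset with $\sigma(z)\le z$ for all $z$ is the identity, since going around a cycle gives $z\ge\sigma(z)\ge\cdots\ge z$. The same holds if $\sigma(z)\ge z$ for all $z$.

\paragraph{M\"obius function.}
The integers $\mu(x,y)$, for $x\le y$, are defined by
\begin{equation}\label{eq:mu}
\sum_{y\colon x\le y\le v}\mu(x,y)=
\begin{cases}1&\text{if }v=x,\\0&\text{otherwise.}\end{cases}
\end{equation}
This holds for all $x$ and $v$, the sum being empty when $x\not\le v$.

\paragraph{Relatively complemented lattices.}
A lattice is \emph{RC} if for all $x\le u\le w$ there is an element $c$ with $c\wedge u=x$ and $c\vee u=w$. Such a $c$ is a \emph{complement} of $u$ in $[x,w]$. This notion is not needed until Section~\ref{sec:once}.

\section{VC theory by double counting}

\subsection{Definitions}

\begin{definition}
Let $L$ be a lattice and $F\subseteq L$. The \emph{traces} of $F$ on $z\in L$ are the elements $p\wedge z$ with $p\in F$. The family $F$ \emph{shatters} $z$ if every $x\le z$ is a trace of $F$ on $z$. We write $\Str(F)$ for the set of shattered elements. When $L$ is ranked and $F$ is nonempty, the \emph{VC dimension} of $F$ is the largest rank occurring in $\Str(F)$.
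\end{definition}

\subsection{Proof of Theorem~\ref{thm:main}}

In the Boolean lattice, complementation is a permutation $\pi$ with $\pi(z)\wedge z=0$ for all $z$. The next lemma says that these meets can be prescribed at will.

\begin{lemma}\label{lem:perm}
Let $L$ be a lattice, and let $t\colon L\to L$ satisfy $t(z)\le z$ and $\mu(t(z),z)\ne0$ for all $z$. Then some permutation $\pi$ of $L$ satisfies $\pi(z)\wedge z=t(z)$ for all $z$.
\end{lemma}

\begin{proof}
Consider the sum
\[
W=\sum_{(\pi,f)}\sgn(\pi)\prod_{z\in L}\mu\bigl(t(z),f(z)\bigr)
\]
over all permutations $\pi$ of $L$ and maps $f\colon L\to L$ such that $t(z)\le f(z)\le\pi(z)\wedge z$ for all $z$.

First fix $f$. The only condition on $\pi$ is that $\pi(z)\ge f(z)$ for all $z$. If $f(a)=f(b)$ for some $a\ne b$, then exchanging $\pi(a)$ and $\pi(b)$ preserves this condition and reverses the sign, so the terms cancel. Otherwise $f$ is a permutation. Then $f(z)\le z$ forces $f$ to be the identity, and $\pi(z)\ge z$ forces $\pi$ to be the identity. Hence
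\[
W=\prod_{z\in L}\mu(t(z),z)\ne0.
\]

Now fix $\pi$ instead. The values $f(z)$ are chosen independently, so
\[
W=\sum_\pi\sgn(\pi)\prod_{z\in L}\ \sum_{y\colon t(z)\le y\le\pi(z)\wedge z}\mu(t(z),y).
\]
Some $\pi$ contributes a nonzero term. By~\eqref{eq:mu}, it satisfies $\pi(z)\wedge z=t(z)$ for all $z$.
\end{proof}

\begin{mainagain}
In a lattice with nonvanishing M\"obius function, the number of elements shattered by a family $F$ is at least $|F|$.
\end{mainagain}

\begin{proof}
For $z\notin\Str(F)$, choose $t(z)\le z$ that is not a trace of $F$ on $z$. For $z\in\Str(F)$, put $t(z)=z$. Let $\pi$ be given by Lemma~\ref{lem:perm}. If $z\notin\Str(F)$, then $\pi(z)\wedge z=t(z)$ shows that $\pi(z)\notin F$. Thus $\pi^{-1}(F)\subseteq\Str(F)$, and so $|F|\le|\Str(F)|$.
\end{proof}

This completes the proof of the main theorem. To see the link with~\cite{Lin69}, let $M$ be the $0/1$ matrix whose $(z,p)$ entry indicates that $p\wedge z=t(z)$, so that $W=\det M$. By~\eqref{eq:mu} we have $M=AB$, where $A_{z,y}=\mu(t(z),y)$ for $t(z)\le y\le z$, $B_{y,p}=1$ for $y\le p$, and all other entries are zero. Both factors are triangular with respect to a linear extension of $L$, which gives the value of $W$ again.

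\subsection{Some corollaries}

\begin{rankedagain}
In a ranked lattice of rank $r$ with nonvanishing M\"obius function, the maximum size of a family of VC dimension $d$, for $0\le d\le r$, equals the number of elements of rank at most $d$.
\end{rankedagain}

\begin{proof}
Let $F_d$ be the set of elements of rank at most $d$. If $F$ has VC dimension $d$, then $\Str(F)\subseteq F_d$, and Theorem~\ref{thm:main} gives $|F|\le|F_d|$. Since $F_d$ is closed downwards, it shatters exactly its own members. One of these has rank $d$, so $F_d$ has VC dimension $d$ and attains the bound.
\end{proof}

Nothing is lost in passing from families to permutations, whatever the M\"obius function may be.

\begin{corollary}\label{cor:hall}
A lattice $L$ is SSP if and only if for every $t\colon L\to L$ with $t(z)\le z$ for all $z$, some permutation $\pi$ of $L$ satisfies $\pi(z)\wedge z=t(z)$ for all $z$.
\end{corollary}

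\begin{proof}
The proof of Theorem~\ref{thm:main} shows that the condition is sufficient. Conversely, let $L$ be SSP and put $D_z=\{p:p\wedge z=t(z)\}$. For any $Z\subseteq L$, the family $L\setminus\bigcup_{z\in Z}D_z$ shatters no element of $Z$, so it has at most $|L|-|Z|$ members. Hence $|\bigcup_{z\in Z}D_z|\ge|Z|$ for all $Z$. By Hall's marriage theorem, the sets $D_z$ have distinct representatives $\pi(z)$.
\end{proof}

\section{A partial result towards the SSP=RC conjecture}\label{sec:once}

\subsection{Proof of Theorem~\ref{thm:once}}

Lemma~\ref{lem:perm} needs just one nonzero M\"obius value for each $z$, so a vanishing value can usually be avoided by the choice of $t$. When it cannot, we find a shattered element nearby and change the condition imposed there.

\begin{onceagain}
An RC lattice in which at most one pair $x\le y$ has $\mu(x,y)=0$ is SSP.
\end{onceagain}

\begin{proof}
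By Theorem~\ref{thm:main} we may assume that $\mu(x,w)=0$ for exactly one pair $x<w$. Given $F$, choose $t$ as in the proof of that theorem. If we can arrange $t(w)\ne x$, that proof applies unchanged. So assume that the traces of $F$ on $w$ are exactly the elements of $[0,w]\setminus\{x\}$, and that $t(w)=x$.

We claim that $F$ shatters every $u$ with $x\le u<w$. Let $c$ be a complement of $u$ in $[x,w]$. Then $c\ne x$, because $c\vee u=w\ne u$. Given $s\le u$, choose $p\in F$ with $p\wedge w=s$ if $s\ne x$, and with $p\wedge w=c$ if $s=x$. In both cases $p\wedge u=(p\wedge w)\wedge u=s$, which proves the claim.

When $(x,w)=(0,e)$, the case treated in~\cite{CCDFM20}, we are already done: $F=L\setminus\{0\}$, and $F$ shatters every $u<e$.

In general, fix $u$ with $x\le u\lessdot w$. Redefine $t(u)=w$, and form the sum $W$ of Lemma~\ref{lem:perm} with the condition at $z=u$ replaced by $f(u)=w\le\pi(u)$. Terms with non-injective $f$ cancel as before. Let $f$ be a permutation. Since $f(z)\le z$ for $z\ne u$, all cycles avoiding $u$ are fixed points. The remaining cycle jumps from $u$ to $w$ and then descends strictly to $u$, which takes one step because $u\lessdot w$. So $f$ is the transposition of $u$ and $w$. Next, $\pi(f^{-1}(z))\ge z$ for all $z$ forces $\pi=f$. This pair satisfies all the conditions, since $t(w)=x\le u$. Therefore
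\[
W=-\mu(x,u)\prod_{z\ne u,w}\mu(t(z),z)\ne0.
\]
Fixing $\pi$ and applying~\eqref{eq:mu} as before, we obtain a permutation with $\pi(z)\wedge z=t(z)$ for all $z\ne u$. As $u$ is shattered, this covers all non-shattered $z$, and again $\pi^{-1}(F)\subseteq\Str(F)$.
\end{proof}

\section{Conclusion and open problems}

Corollary~\ref{cor:hall} turns the conjecture of~\cite{CCDFM20} into a question that does not mention shattering.

\begin{question}
Let $L$ be an RC lattice, and let $t(z)\le z$ for all $z\in L$. Must there be a permutation $\pi$ of $L$ with $\pi(z)\wedge z=t(z)$ for all $z$?
\end{question}

In every lattice, the number of even solutions minus the number of odd solutions is $\prod_z\mu(t(z),z)$. What remains is to show that in an RC lattice these two numbers cannot both be zero. In the language of families, Chornomaz~\cite{Cho22} has proved the inequality $|F|\le|\Str(F)|$ in RC lattices when there are at most three minimal non-shattered elements.

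\end{document}
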